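# Variety membership is PSPACE-complete for the Brandt monoid and EXPSPACE-complete for the transformations of three points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson proved that membership in the variety generated by the six-element Brandt monoid $B_2^1$ is NP-hard, and recently found a finite semigroup whose variety membership problem is DP-hard. We prove that the problem for $B_2^1$ is PSPACE-complete. PSPACE-hardness holds throughout an interval of pseudovarieties that contains Jackson's interval and the pseudovariety of $A_2^1$. We also prove that the problem is EXPSPACE-complete for the full transformation monoid on three points and for the monoid of $2\times2$ matrices over any finite field. This is the highest complexity possible for a finite semigroup.

## 1. Introduction

For a finite semigroup $A$, let $\mathsf V(A)$ be the class of finite members of the variety generated by $A$. The problem $\mathrm{Mem}(A)$ asks whether a semigroup, given by its multiplication table, lies in $\mathsf V(A)$. Unless stated otherwise, hardness refers to logspace many-one reductions.

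### Previous results

Jackson and McKenzie [9] gave the first finite semigroup for which $\mathrm{Mem}(A)$ is NP-hard. Jackson [7, Theorem 7.3] proved NP-hardness for every pseudovariety between $\mathsf V(B_2^1)$ and $\mathsf L\mathbf{DS}\vee\mathsf V(B_2^1)$. Here $\mathbf{DS}$ consists of the finite semigroups whose regular $\mathscr J$-classes are subsemigroups, and $\mathsf L\mathbf{DS}$ of those whose local monoids $eAe$ lie in $\mathbf{DS}$.

Klíma, Kunc and Polák found monoids $J_k$ with co-NP-complete membership problem (see [7, 8]). In 2026 Jackson [8] combined the two constructions to show that $\mathrm{Mem}(B_2^1\times J_k)$ is DP-hard for $k\ge4$. To my knowledge this is the strongest previous lower bound for any finite semigroup. For general algebras the problem can be 2EXPTIME-complete, by Kozik [12].

### New results

Maps act on the right. Write $\langle q\to q'\rangle$ for the partial map with domain $\{q\}$ that sends $q$ to $q'$. We use the following monoids.

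- $B_2^1$ consists of the identity, the empty map and the four maps $\langle q\to q'\rangle$ on a two-element set.
- $I$ consists of the six permutations, the empty map and the nine maps $\langle q\to q'\rangle$ on a three-element set. It contains a copy of $B_2^1$.
- $A_2^1$ is $\langle a,b\mid aba=a,\ bab=b,\ a^2=0,\ b^2=b\rangle$ with an identity adjoined.
- $\mathcal T_3$ is the monoid of all transformations of three points.
- $M_2(\mathbb F)$ is the multiplicative monoid of $2\times2$ matrices over a finite field $\mathbb F$.

Call a finite monoid *$d$-small* if it has at most $d$ units and its non-units outside the minimal ideal form at most one $\mathscr J$-class. Each monoid listed above is $d$-small for some $d$. Let $\mathbf W_d$ be the semigroup pseudovariety generated by $\mathsf L\mathbf{DS}$ and all $d$-small monoids. Already $\mathbf W_1$ contains $\mathsf L\mathbf{DS}\vee\mathsf V(B_2^1)$ and every finite completely $0$-simple semigroup with an identity adjoined.

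**Theorem A.** *Let $d\geq1$ and let $\mathcal C\subseteq\mathbf W_d$ be any class of finite semigroups.*

1. *If $\mathsf V(B_2^1)\subseteq\mathcal C$, then membership in $\mathcal C$ is PSPACE-hard.*
2. *If $\mathsf V(I)\subseteq\mathcal C$, then membership in $\mathcal C$ is EXPSPACE-hard.*

**Theorem B.**

1. *$\mathrm{Mem}(B_2^1)$ is PSPACE-complete, and $\mathrm{Mem}(A_2^1)$ is PSPACE-hard.*
2. *$\mathrm{Mem}(A)$ is in EXPSPACE for every finite semigroup $A$. It is EXPSPACE-complete for $I$, for $\mathcal T_3$, and for every $M_2(\mathbb F)$.*

Both theorems also hold in the monoid signature, with the same proofs. Problems 7.5 and 7.6 of [7] ask whether $\mathrm{Mem}(B_2^1)$ is in NP and whether $\mathrm{Mem}(A_2^1)$ is in P. The answers are negative unless NP = PSPACE and P = PSPACE, respectively. By the space hierarchy theorem, $\mathrm{Mem}(\mathcal T_3)$ lies outside PSPACE unconditionally.

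We also obtain unconditional lower bounds on equational complexity.

**Theorem C.** *Let $A\in\mathbf W_d$ with $B_2^1\in\mathsf V(A)$. There are $\varepsilon>0$ and arbitrarily large finite monoids $S\notin\mathsf V(A)$ that satisfy every identity of $A$ of length at most $2^{|S|^\varepsilon}$. If $I\in\mathsf V(A)$, this bound can be replaced by $2^{2^{|S|^\varepsilon}}$.*

The last theorem answers Problem 8.2 of [7], which asks whether the semiring version is in NP, negatively unless NP = PSPACE.

**Theorem D.** *Regard $B_2^1$ as a semiring whose addition is intersection of partial maps. Membership in its variety is PSPACE-complete under polynomial-time reductions.*

### Method

We encode a space-bounded computation in a very large automaton whose transition monoid lies in $\mathsf V(B_2^1)$ or $\mathsf V(I)$. We then restrict the automaton to a set $V$ of polynomially many states. If the computation rejects, no path leaves $V$ and returns, so the transition monoid $S$ of the restriction stays in the variety. If it accepts, some path does leave and return. The set $V$ contains enough short sample computations that no generator of $\mathbf W_d$ can exclude this path, and it follows that $S\notin\mathbf W_d$.

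Several ingredients are classical. Simulating computations by Boolean Petri nets is standard [5], and assignments into $B_2^1$ are analogous to the regions of net synthesis [2]. Using the symmetric group of degree three to compute sums of monomials over $\mathbb F_3$ comes from the theory of programs over groups [3]. Steindl [13] proved PSPACE-completeness of the *subpower* membership problem for $B_2^1$. There the semigroup is given by generators and may be exponentially large, whereas our reduction must output a whole multiplication table.

## 2. Upper bounds and a division

**Lemma 1.** *$\mathrm{Mem}(A)$ is in EXPSPACE for every finite semigroup $A$, and $\mathrm{Mem}(B_2^1)$ is in PSPACE.*

*Proof.* We use the usual free-algebra criterion (compare [4]). A finite semigroup $S$ lies outside $\mathsf V(A)$ if and only if there are words $u,v$ over the alphabet $X=S$ that have different products in $S$ but equal values under all assignments $X\to A$.

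Guess $u$ and $v$ letter by letter, storing only their products in $S$ and their values under the $|A|^{|X|}$ assignments. Savitch's theorem gives the first claim.

For $B_2^1$ a smaller record suffices. Let $\pi(w)\in\mathbb F_2^X$ count the letters of $w$ modulo $2$. For $x\in X$, let $H_x(w)$ be the affine hull, possibly empty, of
$$\{\pi(p): px\text{ is a prefix of }w\}.$$
The record $(\pi(w),(H_x(w))_{x\in X})$ takes $O(|X|^3)$ bits. It can be updated in polynomial time when a letter is appended.

An assignment into $B_2^1$ sends each letter $x$ to a translation $q\mapsto q+\delta_x$ of $\mathbb F_2$, restricted to a subset $D_x$. Extend $\delta$ linearly to $\mathbb F_2^X$. Every subset of $\mathbb F_2$ is closed under affine combinations. Hence $q\cdot w$ is defined exactly when $q+\delta(H_x(w))\subseteq D_x$ for all $x$, and it then equals $q+\delta(\pi(w))$.

So we may store only the records of $u$ and $v$ and their products in $S$, and at the end run through all assignments in polynomial space. Apply Savitch's theorem again. ∎

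The size of these records agrees with Seif's bound $2^{O(n^3)}$ on the free spectrum of $B_2^1$; see [11].

**Lemma 2.** *If $M=\mathcal T_3$ or $M=M_2(\mathbb F)$, then $I\in\mathsf V(M)$.*

*Proof.* In each case $M$ contains a group of units $\mathrm{Sym}(3)$ and a set $Y$ whose elements have a *kernel type* $k(y)$ and an *image type* $i(y)$ in $\{0,1,2\}$, with these properties:

- All nine pairs of types occur.
- For $\sigma,\tau\in\mathrm{Sym}(3)$, the element $\sigma y\tau$ lies in $Y$ and has types $k(y)\sigma^{-1}$ and $i(y)\tau$.
- If $i(y)\ne k(y')$, then $yy'$ lies in $Y$ and has types $k(y)$ and $i(y')$. Otherwise $yy'$ lies in the minimal ideal.

For $\mathcal T_3$, let $Y$ be the set of maps of rank two. Let $\{k(y)\}$ be the singleton kernel class of $y$, and let $i(y)$ be the point outside its image.

For $M_2(\mathbb F)$, use the plane $v_0+v_1+v_2=0$ in $\mathbb F^3$, with $\mathrm{Sym}(3)$ permuting coordinates. The equations $v_i=0$ define three distinct lines $\ell_i$ in this plane. Let $Y$ consist of the endomorphisms with kernel some $\ell_k$ and image some $\ell_i$.

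The following pairs form a submonoid of $M\times M$, and the indicated map is a homomorphism onto $I$.

- The pair $(\sigma,\sigma)$ maps to $\sigma$.
- A pair $(y,y')\in Y^2$ with $i(y)=i(y')$ and $k(y)\ne k(y')$ maps to $\langle q\to i(y)\rangle$, where $q$ is the point different from $k(y)$ and $k(y')$.
- A pair with a coordinate in the minimal ideal maps to the empty map. ∎

## 3. Machines

Let
$$R=\mathbb F_3[\xi_1,\dots,\xi_n]/(\xi_1^2-1,\dots,\xi_n^2-1).$$
Evaluation identifies $R$ with the ring of functions $\{\pm1\}^n\to\mathbb F_3$. The monomials $\xi^\beta=\prod_{i\in\beta}\xi_i$, for $\beta\subseteq\{1,\dots,n\}$, form a basis.

A *machine* has a finite set of *places*, including a distinguished place $h$, and two *banks* $b_1,b_2$ with values in $R$. The number $n$ is given in unary. A *marking* $g$ assigns a bit to every place, and a *configuration* is a triple $(g,b_1,b_2)$. There are two kinds of *step*.

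- **Firing a transition.** The machine has a finite set $T$ of transitions. A transition specifies $k\in\{2,3\}$ distinct places $p_1,\dots,p_k$ and bits $\epsilon_1,\dots,\epsilon_k$. It can fire when $g(p_s)=\epsilon_s$ for all $s$, and it flips these $k$ bits. It may also apply one operation, $b\mapsto b+1$ or $b\mapsto\xi_i b$, to one bank.
- **Tests.** The test $z_1$ requires $b_1=0$ and $g(h)=0$, and flips $h$. The test $z_2$ requires $b_2=0$ and $g(h)=1$, and flips $h$.

A *plain* machine has the zero ring in place of $R$ and has no bank operations.

Each machine has an initial marking $g_0$ with $g_0(h)=0$. Its two *home configurations* are $\gamma_0=(g_0,0,0)$ and $\gamma_1=\gamma_0z_1$. A *run* is a finite sequence of consecutive steps, starting at any configuration. An *excursion* is a run from a home configuration to a home configuration that fires at least one transition.

A machine is *negative* if it has no excursion. It is *positive* if it has an excursion from $\gamma_0$ to $\gamma_0$ whose sequence of tests is $(z_1z_2)^r$ for some $r\geq0$.

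**Lemma 3.** *For every language in EXPSPACE there is a logspace map sending members to positive machines and non-members to negative machines. For a language in PSPACE the machines can be taken plain. In both cases every excursion simulates the whole accepting computation of a deterministic Turing machine chosen for the language.*

*Proof.* A machine can execute a nondeterministic program with polynomially many control states and Boolean variables. Use one place for each control state and each variable. An instruction unmarks one control state and marks a different one. It may also flip one variable from a specified value and perform a bank operation. A variable is read by flipping it twice through a fresh control state. Initially only the start state is marked. Our programs re-enter the start state only at their last instruction.

For PSPACE, the program writes the input into its variables and simulates the Turing machine. On acceptance it clears the variables and returns to the start state. It never touches $h$.

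For EXPSPACE, we first implement the command *assert $b_1=0$*. Optionally flip $h$, and then execute two consecutive instructions that each flip $h$ from $1$ to $0$. The test $z_1$ must occur between these two instructions. So the command can be completed exactly when $b_1=0$, and then a single test $z_1$ suffices. The command *assert $b_2=0$* is dual. The place $h$ is otherwise used only when it is cleared at the end, so tests at other times do not affect the simulation.

Write the configurations of a one-tape Turing machine as words $w$ of length $2^m$ over a fixed alphabet, where $m$ is polynomial in the input length. Each letter of the successor $w^+$ is determined by at most three adjacent letters of $w$. Halting configurations are their own successors. Encode pairs (position, letter) injectively as subsets $\beta(i,a)$ of $\{1,\dots,n\}$, where $n=m+O(1)$, and put
$$[w]=\sum_i\xi^{\beta(i,w_i)}.$$
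The map $w\mapsto[w]$ is injective. Since $(b\xi^\beta+1)\xi^\beta=b+\xi^\beta$, the program can add to a bank the monomial named by its variables. It subtracts the monomial by adding it twice.

The routine $\mathrm{pass}(j,j')$ uses an $m$-bit counter to guess a word $w$ letter by letter. While doing so it subtracts $[w]$ from $b_j$ and adds $[w^+]$ to $b_{j'}$. It then asserts $b_j=0$. If initially $b_j=[w']$ and $b_{j'}=0$, the routine succeeds exactly when $w=w'$.

The whole program is as follows.

1. Add the code of the initial configuration to $b_1$.
2. Execute $\mathrm{pass}(1,2);\mathrm{pass}(2,1)$ any number of times.
3. Guess a word containing the accepting state, and subtract its code from $b_1$.
4. Assert $b_1=0$, assert $b_2=0$, clear all variables and $h$, and return to the start state.

The program can return exactly when the Turing machine accepts, and its assertions alternate as required. ∎

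### Auxiliary transitions

Let $P$ be the set of places of a machine. Add two new places $\kappa_0,\kappa_1$, both initially $0$, and the following *auxiliary transitions*, none of which has a bank operation:

- for each $p\in P$ and each bit $\epsilon$, a transition that flips $p$ from $\epsilon$ and changes $(\kappa_0,\kappa_1)$ from $(1,0)$ to $(0,1)$;
- a transition that changes $(\kappa_0,\kappa_1)$ from $(0,1)$ to $(1,0)$.

These never fire in a run from a home configuration, so the excursions are unchanged. From now on all machines have auxiliary transitions. Their purpose is to provide short runs, starting elsewhere, that imitate long ones.

Fix $d$ and put $N=6\cdot d!$. *Bounded* will always mean bounded by a constant depending only on $d$.

**Lemma 4.** *There is a constant $K\ge3$, depending only on $d$, with the following property. Let $f:T^*\to G$ be a morphism to a group of order at most $d$. Suppose that*
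$$z_j\,u\,z_{j'}\,u'\,z_j,\qquad\{j,j'\}=\{1,2\},$$
*is the step sequence of a run, where $u,u'$ are words of non-auxiliary transitions. Then some run has a step sequence $z_j\,\hat u\,z_{j'}\,\hat u'\,z_j$, where $\hat u,\hat u'\in T^*$ and*
$$f(\hat u)=f(u),\qquad f(\hat u')=f(u'),\qquad|\hat u\hat u'|\le K.$$

*Proof.* We repeatedly use the fact that every word over $G$ has a scattered subword of length less than $d$ with the same product. This follows by deleting factors between equal prefix products.

*Step 1: walks between markings.* We consider markings of $P$, extended by $(\kappa_0,\kappa_1)=(1,0)$. Banks never block transitions, so for now we ignore them.

For $p\in P$, let $\alpha_p$ and $\alpha'_p$ be the two-letter auxiliary words that set and clear $p$, respectively, and restore $(\kappa_0,\kappa_1)$. The word $\bar\alpha_p=\alpha'_p(\alpha_p\alpha'_p)^{N-1}$ also clears $p$, and $f(\bar\alpha_p)=f(\alpha_p)^{-1}$.

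Order $P$ linearly. Let $U(g)$ be the product of the $\alpha_p$ with $g(p)=1$, in increasing order. Let $\bar U(g)$ be the product of the corresponding $\bar\alpha_p$, in decreasing order. These words lead from the zero marking to $g$ and back, and their $f$-values are mutually inverse.

A set $Q\subseteq P$ of at most three places cuts $P\setminus Q$ into at most four intervals. Apply the subword fact in each interval to the sequence of values $f(\alpha_p)$ with $g(p)=1$. This gives a marking $g^Q$ with boundedly many ones such that:

- $g^Q$ agrees with $g$ on $Q$;
- $f(U(g^Q))=f(U(g))$;
- the restriction of $g^Q$ to $P\setminus Q$ depends only on that of $g$.

*Step 2: short loops.* Consider a firing $g\xrightarrow{t}g'$ in $u$ or $u'$, and let $Q$ be the set of places of $t$. The word
$$\lambda=U(g^Q)\,t\,\bar U(g'^{\,Q})$$
has bounded length and leads from the zero marking to itself. It acts on the banks as $t$ does, and
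$$f(\lambda)=f(U(g))\,f(t)\,f(U(g'))^{-1}.$$

Let $F$ be the free group on the set of these loops. It has an induced morphism $f:F\to G$, and it acts on $R$ through the operations on bank $j$. A group word in $F$ is realised by an actual loop, with the same $f$-value and action, by replacing each $\lambda^{-1}$ with $\lambda^{N-1}$. Let $H\le F$ be the stabiliser of $0\in R$.

*Step 3: every element of $f(H)$ is the value of an element of $H$ of bounded length.* If no generator acts as $b\mapsto b+1$, then $H=F$ and this is clear. Otherwise choose such a generator $\tau$. Also choose a generator $\sigma_i$ acting as multiplication by $\xi_i$, for each $i$ for which one exists. Consider these relators:

- $\lambda$, for generators acting trivially;
- $\lambda^{-1}\lambda'$, for generators with the same action;
- $\sigma_i^2$, $[\sigma_i,\sigma_l]$ and $\tau^3$;
- $[\tau,y^{-1}\tau y]$, for all $y\in F$.

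All of them act trivially on $R$. Modulo their normal closure, the conjugates of $\tau$ commute and have order dividing three, and the $\sigma_i$ are commuting involutions. Put $\sigma_\beta=\prod_{i\in\beta}\sigma_i$. Every element of $F$ is then congruent to one of the form
$$\Big(\prod_\beta(\sigma_\beta\tau\sigma_\beta)^{n_\beta}\Big)\sigma_{\beta'},\qquad n_\beta\in\{0,1,2\}.$$
This element sends $0$ to $\xi^{\beta'}\sum_\beta n_\beta\xi^\beta$, which is zero only if every $n_\beta$ is zero. Therefore $H$ is generated by the $\sigma_i$ and the conjugates of the relators.

In each such conjugate, replace the conjugating word, and $y$ if it occurs, by a word of length less than $d$ with the same $f$-value. The result lies in $H$, has bounded length, and has the same $f$-value as before. Every element of $f(H)$ is a product of fewer than $d$ of the generating values obtained in this way. This proves the claim of Step 3.

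*Step 4: the short run.* Let $u$ lead from marking $g_1$ to $g_2$, and let $u'$ lead from $g_3$ to $g_4$. Let $w,w'\in F$ be the products of the loops associated with their firings. Then $ww'\in H$, and telescoping gives
$$f(w)=f(U(g_1))f(u)f(U(g_2))^{-1},\qquad f(w')=f(U(g_3))f(u')f(U(g_4))^{-1}.$$
Choose $\mu\in F$ and $\nu\in H$ of bounded length with $f(\mu)=f(w)$ and $f(\nu)=f(ww')$. Put $\hat g_i=g_i^{\{h\}}$. Realising group words by loops, define
$$\hat u=\bar U(\hat g_1)\,\mu\,U(\hat g_2),\qquad\hat u'=\bar U(\hat g_3)\,\mu^{-1}\nu\,U(\hat g_4).$$
These words have bounded length and the required $f$-values.

It remains to check the three tests. We have $\hat g_i(h)=g_i(h)$, and $\hat g_2,\hat g_3$ differ only at $h$. Start bank $j$ at $0$, so that it ends at $0\cdot\nu=0$. The word $\hat u$ permutes the possible values of bank $j'$, so we can start that bank at the value which $\hat u$ sends to $0$. All three tests then succeed. ∎

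Fix this $K$. By duplicating an auxiliary transition, we may assume $|T|>K$.

## 4. The monoid of a machine

### A large automaton

We define a deterministic partial automaton $\mathcal A$. Its key feature is that all the letters belonging to a transition can be used, with no net effect, even when that transition cannot fire.

A state of $\mathcal A$ consists of a configuration, a set $E\subseteq T$, and two registers $C$ and $D$. For a transition $t$ with places $p_1,\dots,p_k$ and bits $\epsilon_1,\dots,\epsilon_k$, introduce the *letters of $t$*:
$$o_t,\quad m_t,\quad c_t,\quad x_{t,s},\quad y_{t,s}\qquad(1\le s\le k).$$
The register $C$ takes the values $0$ and $(t,i)$ with $1\le i\le k+2$. The register $D$ takes the values $0$ and $(t,s)$ with $s\in\mathbb Z/k$. Here $t$ ranges over $T$, and $k$ depends on $t$.

The letters act by the following rules. A letter is undefined unless every stated requirement and initial value holds. Anything not mentioned is unchanged.

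1. Every letter of $t$ requires $t\in E$.
2. The $i$th letter of the word $o_t\,y_{t,1}\,m_t\,y_{t,2}\cdots y_{t,k}\,c_t$ changes $C$ from $(t,i-1)$ to $(t,i)$. In this rule, $(t,0)$ and $(t,k+3)$ stand for $0$.
3. The letter $o_t$ changes $D$ from $0$ to $(t,0)$, and $c_t$ changes it from $(t,0)$ to $0$. The letter $x_{t,s}$ changes $D$ from $(t,s-1)$ to $(t,s)$. The letter $m_t$ requires $D=(t,1)$.
4. The letter $x_{t,s}$ changes $p_s$ from $\epsilon_s$ to $1-\epsilon_s$, and $y_{t,s}$ changes it from $1-\epsilon_s$ to $\epsilon_s$.
5. The letter $x_{t,1}$ performs the bank operation of $t$, if any, and $y_{t,1}$ performs its inverse.
6. Two further letters $z_1,z_2$ require $C=D=0$ and act as the tests.

Every letter acts injectively. A *hub* is a state with $C=D=0$. A *passage of $t$* is a path that starts at a hub with the letter $o_t$ and ends at the next hub. Every path between hubs is a concatenation of passages and tests.

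**Lemma 5.** *A passage of $t$ uses only letters of $t$ and has length at most $12$. It either leaves the configuration unchanged or performs a legal firing of $t$.*

*Proof.* The registers $C,D$ exclude all other letters. By rule 2, each of $o_t,m_t,c_t$ and each $y_{t,s}$ occurs exactly once. By rule 3, all the $x_{t,s}$ occur the same number $r$ of times, and $m_t$ forces $r\ge1$. By rule 4, the letters $x_{t,s}$ and $y_{t,s}$ alternate, so $r\le2$.

If $r=1$, all effects cancel. If $r=2$, their order is $x_{t,s},y_{t,s},x_{t,s}$ for every $s$. Then $t$ could fire initially, and the net effect is that of firing it. The length is at most $3k+3\le12$. ∎

Call a passage of the first kind *idle*. For a marking $g$, put $w_s=x_{t,s}y_{t,s}$ if $g(p_s)=\epsilon_s$, and $w_s=y_{t,s}x_{t,s}$ otherwise. Define
$$\begin{aligned}
\mathrm{idle}(t,g)&=o_t\,w_1\,m_t\,w_2\cdots w_k\,c_t,\\
\mathrm{fire}(t)&=o_t\,x_{t,1}y_{t,1}\,m_t\,x_{t,2}y_{t,2}\cdots x_{t,k}y_{t,k}\;x_{t,1}\cdots x_{t,k}\,c_t.
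\end{aligned}$$
At any hub with marking $g$ and $t\in E$, the first word labels an idle passage. **It contains every letter of $t$.** At such a hub, the second word labels a firing passage whenever $t$ can fire.

### A small subautomaton

For $E\subseteq T$, let $P_E$ consist of $h$ and the places of the transitions in $E$. Let $R_E$ be the unital subring of $R$ generated by the variables $\xi_i$ that those transitions use. We single out two kinds of hub.

- A hub is *sparse* if $|E|\le K$, its marking vanishes outside $P_E$, and both banks lie in $R_E$.
- The two *home hubs* $s_0,s_1$ have $E=T$ and configurations $\gamma_0,\gamma_1$.

Call these hubs *good*. A passage or test starting at a sparse hub ends at a sparse hub. A firing passage from a home hub ends at a hub that is not good, since it changes a place other than $h$.

Let $V$ consist of the good hubs and all states on passages whose two ends are good. The *home part* of $V$ consists of its states with $E=T$. For all $s,s'\in V$, add to $\mathcal A$ a new letter, called a *jump*, that acts as $\langle s\to s'\rangle$. Let $X$ be the full alphabet.

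Let $\Gamma$ be the subautomaton of $\mathcal A$ induced on $V$, and **let $S$ be the transition monoid of $\Gamma$**. Let $L$ be the set of labels of paths in $\Gamma$; it is closed under taking factors. For a word $w$, let $T(w)$ be the set of transitions that have a letter in $w$.

**Lemma 6.** *If a jump-free word $w$ labels a path between hubs of $\mathcal A$ and $|T(w)|\le K$, then $w\in L$.*

*Proof.* In every state of the path, replace $E$ by $T(w)$, set the places outside $P_{T(w)}$ to $0$, and substitute $1$ for each variable $\xi_i$ not used by $T(w)$. This substitution preserves $0$ and commutes with the bank operations occurring in $w$. We obtain a path with label $w$ all of whose hubs are sparse. It therefore lies in $V$. ∎

**Lemma 7.** *Every element of $S$ is induced by a word over $X$ of bounded length. The multiplication table of $S$ is computable from the machine in logarithmic space.*

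*Proof.* A map of rank at most one is induced by at most two jumps. Suppose that $w$ induces a map of rank at least two. Then $w$ is jump-free.

*Case $|T(w)|\le K$.* Let $Y$ consist of the two tests and all letters of the transitions in $T(w)$. This alphabet has bounded size. From any state, its letters reach only boundedly many states. Indeed, they change boundedly many places, give $C$ and $D$ boundedly many values, and act on the banks by maps $b\mapsto rb+r'$ with $r,r'\in R_{T(w)}$.

Consequently the $Y$-subautomata of $\Gamma$ generated by single states have bounded size and boundedly many isomorphism types. The submonoid of $S$ generated by $Y$ embeds in the product of the transition monoids of these types. It therefore has bounded size, and each of its elements is induced by a word of bounded length.

*Case $|T(w)|>K$.* All paths in $\Gamma$ labelled $w$ lie in the home part. Cut such a path at its hubs, obtaining $w=w_0w_1\cdots w_rw_{r+1}$. The outer factors are possibly empty parts of passages, and the others are passages or tests. The positions of the cuts are determined by the letters of $w$.

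There are two distinct paths labelled $w$. By injectivity they occupy the two different home hubs at each cut. A test applies at only one home hub, so each of $w_1,\dots,w_r$ labels an idle passage at both. On the home part, each of them therefore induces the identity map of $\{s_0,s_1\}$. Delete all but at most $K+1$ of these factors, keeping more than $K$ transitions represented in the word. The resulting word has bounded length and induces the same map.

Finally, there are polynomially many good hubs, since $P_E$ and $R_E$ have bounded size when $|E|\le K$. Each state of $V$ is specified by a good hub and a word of length at most $12$. Thus states and letters have names of logarithmic length, and equality of states and the action of letters are computable in logarithmic space. To output the table, enumerate the words of bounded length and compare their actions state by state. ∎

## 5. Negative machines

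**Lemma 8.** *Let $B=B_2^1$ if the machine is plain, and $B=I$ otherwise. There is a morphism $\psi$ from $X^*$ to a finite power of $B$ with the following property. If $\psi(w)=\psi(w')$ but $w,w'$ induce different elements of $S$, then the machine has an excursion with at most $\max(|w|,|w'|)+24$ steps.*

*In particular, if the machine is negative, then $S\in\mathsf V(B)$.*

*Proof.* Encode $C$, $D$ and $E$ by bit strings, using the characteristic vector for $E$. In the non-plain case, represent each bank by its values at the points of $\{\pm1\}^n$. Every letter, including each jump, now acts coordinatewise. On a bit it acts as the identity or as a map $\langle q\to q'\rangle$. On a bank coordinate it acts as a permutation of $\mathbb F_3$ or as a map $\langle q\to q'\rangle$. This defines $\psi$, and $\psi(w)$ determines the action of $w$ on $\mathcal A$.

Suppose that $\psi(w)=\psi(w')$ but the actions on $\Gamma$ differ. After interchanging the words if necessary, there are $s,s'\in V$ such that $w$ leads from $s$ to $s'$ in $\Gamma$ and $w'$ does not. But $w'$ does lead from $s$ to $s'$ in $\mathcal A$, so its path leaves $V$ and returns.

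Choose a subpath with both ends in $V$ and nonempty interior outside $V$. It is jump-free. Extend it by at most $12$ letters at each end to a jump-free path between good hubs.

Some hub on the extended path is not good, since otherwise the path would lie in $V$. Hence the first hub is not sparse. It is therefore a home hub, and so is the last, because $E$ is constant. Tests and idle passages lead from home hubs to home hubs, so some passage fires. Lemma 5 now gives the required excursion.

If there is no excursion, it follows that $S$ is a quotient of $\psi(X^*)$. ∎

## 6. Positive machines

We use two standard facts about finite monoids; see [1, 6].

- **Stability.** If $xy\mathrel{\mathscr J}y$, then $xy\mathrel{\mathscr L}y$, and dually. In particular, if $e$ is idempotent and $exe\mathrel{\mathscr J}e$, then $exe$ lies in the maximal subgroup $H_e$.
- **A property of $\mathbf{DS}$.** In a monoid in $\mathbf{DS}$, if $e$ is idempotent and $x$ is a product of elements that are $\mathscr J$-above $e$, then $exe\in H_e$.

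**Lemma 9.** *If the machine is positive, then $S\notin\mathbf W_d$.*

*Proof.* Suppose that $S\in\mathbf W_d$. Then $S$ is a quotient of a subsemigroup $S'$ of a finite product $\prod_iA_i$, where each $A_i$ is in $\mathsf L\mathbf{DS}$ or is $d$-small. Choose an idempotent $\iota=(\iota_i)$ of $S'$ that maps to $1$. Then $\iota S'\iota$ maps onto $S$ and is a submonoid of $\prod_iM_i$, where $M_i=\iota_iA_i\iota_i$.

Each $M_i$ is in $\mathbf{DS}$ or is $d$-small. Indeed, if $A_i$ is $d$-small and $\iota_i\ne1$, then by stability $M_i$ is contained in the union of $H_{\iota_i}$ and the minimal ideal of $A_i$. It is thus a union of groups.

Lifting the letters of $X$, we obtain monoid morphisms $\varphi_i:X^*\to M_i$ such that $\Phi(w)=(\varphi_i(w))_i$ determines the element of $S$ induced by $w$.

*Three words.* For a marking $g$, put
$$\mathrm{all}(g)=\prod_{t\in T}\mathrm{idle}(t,g)^N.$$
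This word contains every letter of every transition. Call its factors $\mathrm{idle}(t,g)^N$ *idle blocks*. Call the words $\mathrm{fire}(t)$ and the tests *step blocks*. For a run $\rho$ with successive markings $g^0,\dots,g^\ell$ and corresponding step blocks $r_1,\dots,r_\ell$, define
$$W(\rho)=\mathrm{all}(g^0)\,r_1\,\mathrm{all}(g^1)\cdots r_\ell\,\mathrm{all}(g^\ell).$$

Let $a=W(\rho_0)$, where $\rho_0$ is the run $z_1z_2$ from $\gamma_0$. Then $a$ labels a closed path at $s_0$ in $\Gamma$ and contains every letter other than the jumps.

Let $v=W(\rho)^N$, where $\rho$ is an excursion witnessing positivity. Then $v$ labels a closed path at $s_0$ in $\mathcal A$. This path leaves $V$, so $s_0\cdot v$ is undefined in $\Gamma$.

The jumps make $\Gamma$ strongly connected, and $\Phi(L)$ is finite. We can therefore choose a word $u$ such that:

- $u$ labels a closed path at $s_0$ in $\Gamma$;
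- $u$ begins and ends with $a$;
- every element of $\Phi(L)$ is the value of a factor of $u$.

Replacing $u$ by a power, we may assume that $\Phi(u)$ is idempotent.

**Claim.** *For each $i$, the element $\varphi_i(uvu)$ lies in the maximal subgroup at $\varphi_i(u)$.*

The claim gives $\Phi((uvu)^r)=\Phi(u)$ for some $r\ge1$. This is a contradiction, because in $\Gamma$ we have $s_0\cdot u=s_0$, whereas $s_0\cdot(uvu)^r$ is undefined.

To prove the claim, write $\varphi=\varphi_i$, $M=M_i$ and $e=\varphi(u)$. If $M\in\mathbf{DS}$, the claim holds because every letter of $v$ occurs in $u$.

Suppose that $M$ is $d$-small. Call a letter *singular* if its value is not a unit. If $e$ lies in the minimal ideal, then $eMe=H_e$ and we are done. If only jumps are singular, then $\varphi(v)$ is the $N$th power of a unit and equals $1$, and again we are done.

We may thus assume that $a$ contains a singular letter and that $e$ lies in the $\mathscr J$-class $J$ of non-units outside the minimal ideal. Every element of $\varphi(L)$ is $\mathscr J$-above $e$. Consequently,
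$$\text{every word in $L$ that contains a singular letter has its value in $J$.}\tag{1}$$

A *gap* is an occurrence of a factor $xpy$ in $uvu$, where $x,y$ are singular letters and $p$ has no singular letter. It suffices to show that every gap has its value in $J$. To see this, write
$$uvu=p_0x_1p_1x_2\cdots x_kp_k,$$
displaying the singular letters. Their values lie in $J$ by (1). If $\varphi(x_1p_1\cdots x_l)\in J$, then this element is $\mathscr L$-equivalent to $\varphi(x_l)$ by stability. Since $\mathscr L$ is a right congruence,
$$\varphi(x_1p_1\cdots x_{l+1})\mathrel{\mathscr L}\varphi(x_lp_lx_{l+1})\in J.$$
By induction, and because $\varphi(p_0)$ and $\varphi(p_k)$ are units, $\varphi(uvu)\in J\cap eMe=H_e$.

A gap inside one of the two copies of $u$ is covered by (1). Any other gap lies in the central factor $ava$, because $a$ contains a singular letter. We show that each such gap has the same value as a word covered by (1).

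*Case 1: some letter of a transition is singular.* Then every word $\mathrm{all}(g)$ contains a singular letter. Any two step blocks of $ava$ are separated by such a word, so the gap $xpy$ meets at most one step block.

Take the consecutive blocks that the gap meets, and delete the idle blocks lying wholly inside $p$. Each deleted block labels a closed path. Its value is the $N$th power of a unit, hence $1$. At most three blocks remain, and their product labels a path between hubs of $\mathcal A$. By Lemma 6 this product lies in $L$. Its factor from $x$ to $y$ has the same value as the gap.

*Case 2: every letter of every transition maps to a unit.* Then $x$ and $y$ are tests, and every idle block has value $1$. The tests in $ava$ alternate, and there are at least four of them. Hence the gap lies in a factor spanning three consecutive tests $z_j,z_{j'},z_j$, and its ends are two of these tests.

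Apply Lemma 4 to the corresponding run, taking for $G$ the group of units of $M$ and putting $f(t)=\varphi(\mathrm{fire}(t))$. This run contains no auxiliary transitions, since it is part of a run from $\gamma_0$. In the short run supplied by the lemma, replace each transition $t$ by $\mathrm{fire}(t)$. By Lemma 6 the resulting word lies in $L$. Its factor from the first to the second of the two relevant tests has the same value as the gap.

This proves the claim and the lemma. ∎

## 7. Proofs of the theorems

**Proof of Theorem A.** Take a language in PSPACE, respectively EXPSPACE, and apply Lemma 3 to its complement. Construct $S$ in logarithmic space by Lemma 7.

If the input belongs to the language, the machine is negative. By Lemma 8, $S$ lies in $\mathsf V(B_2^1)$, respectively $\mathsf V(I)$, and hence in $\mathcal C$. Otherwise the machine is positive. By Lemma 9, $S\notin\mathbf W_d$, and hence $S\notin\mathcal C$. ∎

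**Proof of Theorem B.** All the monoids named are $d$-small for suitable $d$. It is well known that $B_2^1\in\mathsf V(A_2^1)$; see [10]. Now combine Theorem A with Lemmas 1 and 2. ∎

**Proof of Theorem C.** Apply Lemma 3 to a Turing machine that, on inputs of length $m$, counts to $2^m$ in linear space and then accepts. The resulting plain machine is positive, and every excursion has at least $2^m$ steps. Its monoid $S$ has size $m^{O(1)}$ and lies outside $\mathsf V(A)$ by Lemma 9.

Suppose that an identity of $A$ of length $\ell$ fails in $S$. In a failing substitution, represent each element of $S$ by a word of bounded length, using Lemma 7. This gives words $w,w'$ of length $O(\ell)$ that induce different elements of $S$. The identity holds in $B_2^1$, so $\psi(w)=\psi(w')$. Lemma 8 gives an excursion of length $O(\ell)$. Hence $\ell=\Omega(2^m)$, which proves the first assertion.

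If $I\in\mathsf V(A)$, use instead a Turing machine that counts to $2^{2^m}$ in exponential space. The same argument gives $\ell=\Omega(2^{2^m})$. ∎

**Proof of Theorem D.** For the upper bound, first check that the input is an additively idempotent semiring. Every term is then equivalent to a nonempty sum of words $w_i$. In the notation of Lemma 1, record the affine hull of $\bigcup_iH_x(w_i)$ for each $x$, and the affine hull of the vectors $\pi(w_i)$.

Under an assignment, the sum is defined at $q$ exactly when all the domain conditions hold and $\delta$ is constant on the last hull. Its value is then $q$ plus that constant. So the record determines the term function. We can guess two sums word by word and letter by letter in polynomial space, as in Lemma 1.

For hardness, take a plain machine. Let $S^\cap$ consist of the intersections of nonempty families of elements of $S$. Composition of partial injections distributes over intersection, so $S^\cap$ is a semiring.

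We check that $S^\cap$ has polynomial size. An intersection of rank at least two comes from jump-free words. If these words together involve at most $K$ transitions, their maps lie in one of the polynomially many bounded submonoids in the proof of Lemma 7. Each such submonoid contributes boundedly many intersections. Otherwise the intersection is defined only on the home part. There it has bounded rank, because letters act injectively and a letter of a transition applies at only boundedly many states of the home part. There are polynomially many partial maps of bounded rank on $V$. Thus $S^\cap$ has polynomial size and can be generated in polynomial time.

If the machine is positive, the multiplicative reduct of $S^\cap$ contains $S\notin\mathsf V(B_2^1)$. So $S^\cap$ is not in the semiring variety.

If the machine is negative, consider the subsemiring generated by $\psi(X^*)$ in the power of $B_2^1$ used in Lemma 8. Send each tuple in it to its coordinatewise action, intersected with $V\times V$. This map preserves intersections. No path leaves $V$ and returns, so on $\psi(X^*)$ it is the quotient morphism onto $S$. By distributivity it is a semiring homomorphism onto $S^\cap$. So $S^\cap$ is in the semiring variety. ∎

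**Remaining questions.** We have not determined the exact complexity of $\mathrm{Mem}(A_2^1)$, which is PSPACE-hard and lies in EXPSPACE. Nor does the proof of Lemma 9 cover every finite semigroup whose variety contains $B_2^1$. In particular, we make no claim about the full transformation monoids on four or more points.
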